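\documentclass[onecolumn,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url,tcolorbox}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cS}{\mathcal{S}}

\title{Polynomial Codes by Counting: a Simpler Proof of the Optimum
Recovery Threshold for Coded Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the multiplication of two matrices over a finite field by
workers that each hold a $\frac1m$ fraction of the first matrix and a
$\frac1n$ fraction of the second. Yu, Maddah-Ali, and Avestimehr proved
that the optimum recovery threshold is $mn$, and that their polynomial
code attains it with one polynomial interpolation. We prove both
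directions of this theorem by counting the same finite set. Applied to
the decoder, the count gives the converse for arbitrary encoding
functions. Applied to the code, it gives decodability. The proof uses no
probability, entropy, rank, determinant, or bound on the number of roots
of a polynomial. The code is unchanged; only its analysis is simplified.
We also extend the theorem to a range of inputs where neither matrix is
tall.
\end{abstract}

\section{Introduction}

A large matrix product is usually computed by dividing the work among many
machines, and a few slow machines, or \emph{stragglers}, can then delay
the whole job~\cite{tail}. Coding the inputs allows the job to finish
without them.

In the setting of~\cite{YMA}, a master wants $C=A^\intercal B$. Each of
$N$ workers receives a coded matrix $\frac1m$ the size of $A$ and another
$\frac1n$ the size of $B$, and sends back their product. A strategy has
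\emph{recovery threshold} $k$ if $k$ is the least number such that every
set of $k$ results determines $C$. For fixed $m,n\ge2$, the earlier one
dimensional MDS code and product code~\cite{Lee1,Lee2} have thresholds that
grow with $N$. Yu, Maddah-Ali, and Avestimehr~\cite{YMA} showed that the
optimum is $mn$. Their proof is already short, and our question is how
much of it can still be removed.

\begin{tcolorbox}
Which tools are needed to prove that the optimum recovery threshold is
$mn$, with nonlinear strategies allowed and with efficient decoding?
\end{tcolorbox}

The known proof has two unrelated halves. For achievability, the results
of the workers are arranged to be values of one polynomial, and one
invokes the uniqueness of interpolation. This is justified by a
Vandermonde matrix or by the bound on the number of roots; see~\cite{YMA}
and the survey~\cite{RDT}. For the converse, one fixes an input of full
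rank, draws the other at random, shows that the output is uniform, bounds
the entropy of each result, and applies a cut-set inequality. Information
theoretic converses are also used in the exposition~\cite{TUB} and in the
generalizations~\cite{YMA2,TD}. Converses without entropy are known for
restricted classes of strategies. For example, \cite{FM} counts the
exponents of a code built from monomials, and \cite{YMA2,FT} use linear
algebra for linear codes in related models. These arguments do not cover
arbitrary encoding functions.

We replace both halves by one observation.

\begin{tcolorbox}
There are exactly as many possible outputs as there are lists of $mn$
results. Shorter lists are therefore too few to name every output. Under
the polynomial code every list of $mn$ results occurs, so each list comes
from exactly one output.
\end{tcolorbox}

The gain is modest, and the ingredients are not ours. The code is that
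of~\cite{YMA}, and we have not found a simpler one. Its exponents are
those of Kronecker substitution, and, as noted in~\cite{TKR},
Yagle~\cite{Yagle} had earlier related matrix multiplication to
interpolation. Comparing the size of the output with that of the results
is the intuition offered for the converse in~\cite{YMA}. In its counting
form, this is the argument behind the Singleton bound~\cite{Singleton}.
Deducing uniqueness from existence by comparing sizes is also a standard
device. What we add is that this one comparison is a complete proof in both
directions. We have not seen the theorem proved this way, although an
argument so elementary may well have been noticed by others.

\section{System Model, Problem Formulation, and Main Result}

The inputs are $A\in\F^{s\times r}$ and $B\in\F^{s\times t}$, and the output
is $C\triangleq A^\intercal B$. All dimensions are positive, $m$ divides $r$,
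and $n$ divides $t$. As in~\cite{YMA}, one of the inputs is tall, meaning
that $s\ge r$ or $s\ge t$. We take $q\ge N\ge mn$. The first inequality is
the large field assumption of~\cite{YMA}. The second is implicit there,
since with fewer workers the converse rules out every strategy.

\subsection{Problem Formulation}

A \emph{computation strategy} assigns to each worker
$i\in\{0,\dots,N-1\}$ two arbitrary functions $f_i$ and $g_i$. The worker
holds
\begin{align}
\tilde A_i=f_i(A)\in\F^{s\times\frac rm},\qquad
\tilde B_i=g_i(B)\in\F^{s\times\frac tn},
\end{align}
and its \emph{result} is $\tilde C_i\triangleq\tilde A_i^\intercal\tilde B_i$.
Every result lies in the set of \emph{blocks}
\begin{align}
V\triangleq\F^{\frac rm\times\frac tn}.
\end{align}
An $r\times t$ matrix is an $m\times n$ array of blocks, so we identify
$\F^{r\times t}$ with $V^{mn}$.

\begin{definition}
A set $\cS$ of workers \emph{suffices} if some function
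$d_\cS:V^{|\cS|}\to V^{mn}$ sends $(\tilde C_i)_{i\in\cS}$ to
$A^\intercal B$ for all inputs $A$ and $B$. The \emph{recovery threshold}
of a strategy is the least $k$ for which every set of $k$ workers suffices.
The \emph{optimum recovery threshold} $K^*$ is its minimum over all
strategies.
\end{definition}

\subsection{Main Result}

\begin{theorem}[{\cite[Theorem 1]{YMA}}]\label{th:main}
We have
\begin{align}
K^*=mn.
\end{align}
Moreover, this threshold is attained by a strategy whose decoding consists
of one polynomial interpolation at $mn$ points, with coefficients in $V$.
\end{theorem}

\begin{remark}
The converse below shows that \emph{no} set of fewer than $mn$ workers
suffices. It does not use how the results are computed, so it holds even if
each worker sees both inputs and returns any block it likes.
\end{remark}

\begin{remark}
Any converse for arbitrary encoding functions must use the finiteness of
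the field, so a count of dimensions cannot take the place of our count of
elements. Indeed, over $\mathbb Q$ we can label the possible matrices $A$
and $B$ by distinct primes, taken from two disjoint sets. Let $f_i$ and
$g_i$ put the label in the top left entry and zeros elsewhere. Factoring a
single result then reveals both inputs.
\end{remark}

\section{Polynomial Code and Its Optimality by Counting}

The proof of Theorem~\ref{th:main} occupies Sections~\ref{sec:code}
and~\ref{sec:converse}. Each uses the following form of the pigeonhole
principle, which holds because $2\le|V|<\infty$.
\begin{align}\label{eq:count}
\textit{If a map $V^a\to V^b$ is onto, then $a\ge b$; if also $a=b$, the map is
one-to-one.}
\end{align}

\subsection{Motivating Example}

Let $A$ and $B$ be $2\times2$ matrices over $\mathbb F_5$, and let $m=n=2$
and $N=5$. A result is then a single field element. All $5^4=625$ matrices
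occur as outputs, as we see by taking $A=I$. Three workers can send at most
$5^3=125$ different lists, so they never suffice.

Now give worker $i\in\mathbb F_5$ the vectors $A_0+iA_1$ and $B_0+i^2B_1$,
where $A_j$ and $B_\ell$ are the columns of the inputs. Its result is the
value at $x=i$ of
\begin{align}
A_0^\intercal B_0+A_1^\intercal B_0\,x+A_0^\intercal B_1\,x^2
+A_1^\intercal B_1\,x^3,
\end{align}
whose coefficients are the entries of $C$. For any four workers, Lagrange's
formula produces such a polynomial for each of the $625$ lists of four
values. There are only $625$ such polynomials, so no list comes from two of
them.

\subsection{General Polynomial Code}\label{sec:code}

Split the inputs into equal column blocks, $A=[A_0\ \cdots\ A_{m-1}]$ and
$B=[B_0\ \cdots\ B_{n-1}]$, and choose distinct $x_0,\dots,x_{N-1}\in\F$.
The polynomial code of~\cite{YMA} is
\begin{align}
\tilde A_i=\sum_{j=0}^{m-1}A_jx_i^{j},\qquad
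\tilde B_i=\sum_{\ell=0}^{n-1}B_\ell x_i^{m\ell},
\end{align}
with $0^0=1$. Multiplying out gives $\tilde C_i=h(x_i)$, where
\begin{align}
h(x)\triangleq\sum_{j=0}^{m-1}\sum_{\ell=0}^{n-1}
A_j^\intercal B_\ell\,x^{j+m\ell}.
\end{align}
The exponent $j+m\ell$ takes each value $0,\dots,mn-1$ once, so the
coefficients of $h$ are the blocks of $C$.

Fix a set $\cS$ of $mn$ workers. Consider the map $V^{mn}\to V^{mn}$ that
sends the coefficients of a polynomial of degree less than $mn$ to its
values at the points $x_i$, $i\in\cS$. It is onto, because substitution
shows that
\begin{align}\label{eq:lagrange}
\sum_{i\in\cS}Y_i\prod_{i'\in\cS\setminus\{i\}}\frac{x-x_{i'}}{x_i-x_{i'}}
\end{align}
takes any prescribed values $Y_i\in V$ at those points. By~\eqref{eq:count}
it is one-to-one. Hence $h$ is the polynomial~\eqref{eq:lagrange} with
$Y_i=\tilde C_i$, and the master obtains $C$ by one interpolation. This
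proves $K^*\le mn$ and the claim about decoding.

\subsection{Optimality for Recovery Threshold}\label{sec:converse}

Every $M\in\F^{r\times t}$ is the output for some pair of inputs. Padding
with zero rows up to height $s$, we have
\begin{align}\label{eq:all}
M=\begin{bmatrix}I_r\\0\end{bmatrix}^\intercal
\begin{bmatrix}M\\0\end{bmatrix}\quad\text{if }s\ge r,
\qquad\qquad
M=\begin{bmatrix}M^\intercal\\0\end{bmatrix}^\intercal
\begin{bmatrix}I_t\\0\end{bmatrix}\quad\text{if }s\ge t.
\end{align}
So if a set $\cS$ suffices under any strategy, its decoder
$d_\cS:V^{|\cS|}\to V^{mn}$ is onto, and~\eqref{eq:count} gives
$|\cS|\ge mn$. Thus $K^*\ge mn$, and Theorem~\ref{th:main} is proved. \qed

\begin{remark}
Identity~\eqref{eq:all} replaces the step in~\cite{YMA} that a fixed matrix
of full rank carries a uniform matrix to a uniform matrix.
Principle~\eqref{eq:count} replaces the two entropy estimates, the cut-set
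inequality, and the appeal to the uniqueness of interpolation.
\end{remark}

\begin{remark}
Interpolation over $V$ is done entry by entry, as $\frac{rt}{mn}$ scalar
interpolations at the same points. Since the interpolant is unique, the
master may use any algorithm in place of formula~\eqref{eq:lagrange}. In
particular, the fast algorithms of~\cite[Ch.~10]{GG} give the almost linear
decoding time noted in~\cite{YMA}.
\end{remark}

\subsection{Optimality for Other Performance Metrics}

The other optimality statements for matrix multiplication in~\cite{YMA}
follow from the same count. Given the finishing times of the workers, the
\emph{latency} is the first time at which the set of finished workers
suffices. We measure the \emph{communication load} by the binary logarithm
of the number of messages that the master may receive from the set of
workers it uses.

\begin{corollary}[\cite{YMA}]
For any finishing times, the polynomial code has the least latency of all
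strategies. It therefore has the least probability of missing any given
deadline. It also has the least communication load, namely $rt\log_2q$.
\end{corollary}

\begin{proof}
No strategy can decode before $mn$ workers have finished, and the
polynomial code decodes at that moment. By~\eqref{eq:all}, any decoder needs
at least $q^{rt}$ different messages, and the polynomial code uses
$|V|^{mn}=q^{rt}$.
\end{proof}

\section{Extension to Inputs That Are Not Tall}

Tallness entered the proof only through the number of possible outputs.
Since the threshold is an integer, it is enough that this number exceed
$|V|^{mn-1}$. This gives an extension, which is not needed for
Theorem~\ref{th:main}.

\begin{theorem}\label{th:ext}
The conclusions of Theorem~\ref{th:main} also hold when $s<\min\{r,t\}$,
provided that
\begin{align}\label{eq:cond}
(r-s)(t-s)<\frac{rt}{mn}.
\end{align}
\end{theorem}

For example, when $m=n=2$ and $r=t$, the requirement $s\ge r$ relaxes to
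$s>r/2$. The count of outputs used below is due to Gadouleau and
Yan~\cite[Lemma~5]{GY}, and we repeat their argument for completeness. An
asymptotic counterpart for the entropy of a random product appears
in~\cite{JJ}.

\begin{proof}
Section~\ref{sec:code} did not use tallness, so only the converse needs
proof. For each $X\in\F^{r\times s}$, fix a matrix $A_X\in\F^{s\times r}$
such that the $s$ columns of $A_X^\intercal$ are independent and their span
contains the columns of $X$. This is possible because $s\le r$. Write
$X=A_X^\intercal W_X$ with $W_X\in\F^{s\times s}$. For each
$Z\in\F^{s\times(t-s)}$, the inputs $A_X$ and $[W_X\ \ Z]$ have output
$[X\ \ A_X^\intercal Z]$. This output determines $X$, and then $Z$. The
number of outputs is therefore at least
\begin{align}
q^{rs+s(t-s)}=q^{rt-(r-s)(t-s)}>q^{rt-\frac{rt}{mn}}=|V|^{mn-1},
\end{align}
where the inequality is~\eqref{eq:cond}. A decoder for a set $\cS$ takes at
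most $|V|^{|\cS|}$ values, so $\cS$ can suffice only if $|\cS|\ge mn$.
\end{proof}

\end{document}
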